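\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dk}{\partial K}
\newcommand{\dl}{\partial L}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\st}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }
\newcommand{\eop}{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}

\begin{center}
{\Large\bf Rigidity of Principal Scattering Rays for Disjoint Unions of Convex Bodies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\sc Abstract.}
Let $K$ and $L$ be finite disjoint unions of strictly convex bodies in $\R^d$ ($d\ge2$) with $C^2$ boundaries and the same scattering data. We give a short proof that their rays coincide on every component of the non-trapped set that contains a free ray. Hence $K=L$ if these rays reach dense subsets of both boundaries, or if $d\ge3$ and no bounded trajectory outside $K$ is tangent to $\dk$. This falls short of the unconditional theorem stated by Noakes and Stoyanov. Their proof needs the non-trapped set to be connected, and we show by an example that this can fail in $\R^3$.\par}

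\section{Introduction}

By an {\it obstacle} in $\R^d$ ($d\ge2$) we mean a non-empty finite union of pairwise disjoint compact convex bodies whose boundaries are $C^2$ hypersurfaces containing no segments. The question is whether an obstacle can be identified by watching billiard trajectories enter and leave a ball around it.

\subsection{Scattering Data}

Fix a ball containing the obstacles in its interior, and let $S_0$ be its boundary. The unit vectors based on $S_0$ and pointing strictly inwards form a connected manifold $P$ of dimension $2d-2$. The {\it ray} of $\sigma\in P$ is the unit speed billiard trajectory $\gamma_K(\sigma,t)$, $t\ge0$, outside $K$ with initial vector $\sigma$. It is {\it free} if it misses $K$, and {\it non-trapped} if it leaves the ball. Let $\N_K$ be the set of $\sigma$ with non-trapped rays.

\st{Definition 1.1.} Obstacles $K$ and $L$ have {\it the same scattering data} if $\N_K=\N_L$ and, for each $\sigma$ in this set, $\gamma_K(\sigma,t)=\gamma_L(\sigma,t)$ for all large $t$.

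\bigskip
Noakes and Stoyanov \cite{NS1} say that two obstacles have {\it conjugate flows} if there is a homeomorphism between the non-trapped parts of their phase spaces which, among other things, commutes with the flows and is the identity outside the ball. Applying it to a ray before entry and after exit shows that such obstacles have the same scattering data. For the passage from scattering length spectra or travelling times to conjugate flows, see \cite{St2} and \cite{NS3}.

\subsection{The Rigidity Problem}

The main theorem of \cite{NS1} is the following statement, for all $d\ge2$ and $C^3$ boundaries.
\begin{center}
(R)\quad {\it Obstacles with conjugate flows are equal.}
\end{center}
Its proof rests on two assertions about a single obstacle, Proposition 2.4 and Lemma 3.1 there:
\begin{enumerate}
\item[(i)] $\N_K$ is connected;
\item[(ii)] the non-trapped rays meet a dense subset of $\dk$.
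\end{enumerate}

Gansemer noticed that (i) fails for $d=2$ (see \cite{NS2}). A separate planar argument was given in \cite{NS2}, but the later paper \cite{GNS2} lists the planar case as open. That paper states a Riemannian version of (R) for $d\ge3$. We do not use it and have not verified its treatment of trapped rays. The case where both obstacles satisfy Ikawa's no-eclipse condition is treated in \cite{GNS1}.

{\bf We do not prove (R) at full strength.} We give a short proof of (R) from (i) and (ii), verify these for a class of obstacles, and show that (i) is false in general for $d=3$ as well.

\subsection{Unions of Convex Bodies}

Call $\sigma\in\N_K$ and its ray {\it principal} if the connected component of $\N_K$ containing $\sigma$ also contains a vector with a free ray.

\st{Theorem 1.2.} {\it Let $d\ge2$, and let $K$ and $L$ have the same scattering data. Then they have the same principal vectors, and $\gamma_K(\sigma,t)=\gamma_L(\sigma,t)$ for every principal $\sigma$ and all $t\ge0$.}

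\st{Corollary 1.3.} {\it Let $K$ and $L$ have the same scattering data. Then $K=L$ in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $d\ge2$, and the principal rays meet dense subsets of $\dk$ and of $\dl$.
\item[\rm(b)] $d\ge3$, and no trajectory outside $K$ that is bounded in both time directions is tangent to $\dk$.
\end{enumerate}}

Case (a) applies whenever both obstacles satisfy (i) and (ii). Case (b) assumes nothing further about $L$. It covers every $K$ satisfying the no-eclipse condition, which says that no line meets three components.

\st{Proposition 1.4.} {\it There is an obstacle $K\subset\R^3$, with $C^\infty$ boundary of positive curvature, for which $\N_K$ is disconnected and the principal rays miss a non-empty open subset of $\dk$.}

\bigskip
Thus deforming a free ray through non-trapped rays cannot establish (R) in general. The proof of (i) in \cite{NS1} applies the sum theorem of dimension theory to sets of trapped rays with prescribed tangencies. That theorem requires closed sets, and these sets need not be closed.

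The plan of Sect.~3 comes from \cite{NS1}: exclude rays with one irregular point, then lower the number of irregular points by perturbation. Stoyanov \cite{St3} simplified the perturbation using the absence of conjugate points. The codimension of double tangencies and the dimension argument of Sect.~4.1 go back to \cite{St1}. Our simplification is to work on the boundary of one open set of rays, with two points of a ray as coordinates. This removes the admissible paths, the transversality theorem, the convex fronts, and the comparison of singular sets and reflection numbers for the two obstacles. No lemma from those papers is assumed.

\section{Preliminaries}

We use the elementary properties of billiards outside convex bodies (see \cite{Si}). A trajectory meeting $\dk$ either {\it reflects properly}, its velocity jumping by a positive multiple of the outward normal, or {\it touches} $K$ and goes straight on. Successive meetings occur on different components, so the times between them are bounded below. The position at time $t$ depends continuously on $t$ and on the initial vector, even across tangencies. In particular $\N_K$ is open, and running each ray backwards from its exit point defines a homeomorphism of $\N_K$, called {\it reversal}.

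\st{Lemma 2.1.} {\it Suppose that the ray of $\sigma$ meets $\dk$ at $z$, and let $V$ be a neighbourhood of $\sigma$ in $P$. Then the proper reflection points of the rays issued from $V$ cover a neighbourhood of $z$ in $\dk$.}

\pf Let $v$ be the velocity on arrival at $z$. For $z'\in\dk$ near $z$, choose a unit vector $v'$ near $v$ that points strictly into $K$ at $z'$. By continuity, the trajectory arriving at $z'$ with velocity $v'$ entered the ball at a vector near $\sigma$. \eop

Fix $\sigma_0\in\N_K$. For $\sigma$ near $\sigma_0$, consider the broken line issued from $\sigma$ that reflects at the components where the ray of $\sigma_0$ reflects properly, in the same order, and ignores everything else. We call it the {\it continuation}. Its segments depend in a $C^1$ way on $\sigma$.

For $\xi\in T_{\sigma_0}P$, let $J(t)$ be the component normal to the ray of the variation of the position at time $t$. At a reflection either one-sided value may be used. Between reflections $J''=0$. At a reflection
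\[
(J,J')\longmapsto(RJ,\;RJ'+\Theta RJ),
\]
where $R$ is an isometry and $\Theta$ is symmetric and, by convexity, non-negative \cite{Si}. The pair $(J,J')$ at any one time determines $\xi$. So the line carrying any given segment is a local coordinate for $\sigma$.

\st{Lemma 2.2.} {\it For $t_1<t_2$, the map $\xi\mapsto(J(t_1),J(t_2))$ is an isomorphism onto the product of the two normal spaces. Hence, if the ray meets two $C^1$ hypersurfaces transversally at these times, the corresponding points of the continuation are $C^1$ local coordinates on $P$. Either hypersurface may be $\dk$ at a proper reflection.}

\pf Suppose $\xi\ne0$ and $J(t_1)=0$. Then $J'\ne0$ at $t_1$, so $\ip{J}{J'}>0$ just after $t_1$. This product never decreases, either in free flight or at a reflection. So $|J|$ increases and $J(t_2)\neq0$. The map is thus injective, and both spaces have dimension $2d-2$. \eop

Let $B$ be a component of an obstacle, and let $g$ be its Minkowski functional about an interior point. For a line $\ell$ set $\delta_B(\ell)=\min_\ell g-1$. This is negative, zero or positive according as $\ell$ crosses, touches or misses $B$. For $\ell$ near a tangent line the minimum is attained at a single point, so $\delta_B$ is $C^1$ there by the envelope theorem. If the ray of $\sigma_0$ is tangent to $\partial B$ at time $t$, with outward normal $\nu$, then along the corresponding line of the continuation
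\begin{equation}\label{delta}
d\delta_B(\xi)=c\,\ip{J(t)}{\nu},\qquad c>0 .
\end{equation}

\section{Proof of Theorem 1.2}

Let $K$ and $L$ have the same scattering data, and write $\N=\N_K=\N_L$. A point of $\dk\cup\dl$ is {\it regular} if $K$ and $L$ coincide in some neighbourhood of it. The remaining, {\it irregular}, points form a compact set $I$. If a $K$-ray and an $L$-ray run together at some time, they continue to do so, forwards and backwards, as long as the $K$-ray avoids $I$. Set
\[
\A=\{\sigma\in\N:\gamma_K(\sigma,\cdot)\text{ avoids }I\},\qquad
\C=\{\sigma\in\N:\gamma_K(\sigma,\cdot)=\gamma_L(\sigma,\cdot)\}.
\]
Closures and boundaries are taken in $\N$. The set $\A$ is open, $\C$ is closed, and $\A\subset\C$. Therefore $\partial\A\subset\C\setminus\A$.

A {\it contact} of $\sigma\in\C$ is a passage of its ray through a point of $\dk\cup\dl$. A proper reflection occurs on both $\dk$ and $\dl$, with the same outward normal. At any other contact the ray touches every component containing the point. A {\it tangency} is a pair $(t,\nu)$ such that at time $t$ the ray touches a component of $K$ or $L$ whose outward normal there is $\nu$.

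Let $\E$ be the set of $\sigma\in\C$ with at least two tangencies. Reversal preserves $\A$, $\C$ and $\E$. If $\sigma\in\C$ is close to $\sigma_0\in\C$, its contacts lie near those of $\sigma_0$. Near each proper reflection of $\sigma_0$ it has exactly one contact, again a proper reflection.

\st{Lemma 3.1.} {\it No $\sigma_0\in\C$ has exactly one irregular contact.}

\pf Suppose the only irregular contact is at $z$, at time $t_0$. Take $\ep>0$ with $2\ep$ smaller than the distance between any two components of $K$, and likewise for $L$.

For $\sigma$ near $\sigma_0$, the $K$-ray avoids $I$ when $|t-t_0|\ge\ep$. It therefore agrees with the $L$-ray for $t\le t_0-\ep$. Following both rays backwards from a large time shows that they also agree for $t\ge t_0+\ep$.

In between, each ray reflects at most once, and both pass from the same velocity $v_-$ to the same velocity $v_+$. If $v_-=v_+$, both are straight. Otherwise the reflection time $s$ is determined by the common displacement
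\[
(s-t_0+\ep)\,v_-+(t_0+\ep-s)\,v_+ .
\]
In either case the rays coincide, so $\C$ contains a neighbourhood of $\sigma_0$.

Say $z\in\dk$. By Lemma 2.1, every point of $\dk$ near $z$ is a proper reflection point of a common ray. It thus lies on $\dl$, with the same outward normal. In particular $z\in\dl$, and the same argument applies with $K$ and $L$ exchanged. So $z$ is regular, a contradiction. \eop

\st{Lemma 3.2.} {\it The set $\E$ is covered by countably many $C^1$ submanifolds of codimension at least two.}

\pf For $\sigma\in\E$ choose two tangencies $(t,\nu)\neq(t',\nu')$, with components $B$ and $B'$. Call the choice exceptional if $t=t'$ and $\nu'=-\nu$. Record $B$ and $B'$, the ordered list of components of $K$ at which the ray reflects properly, the numbers of the segments carrying the two tangencies, and whether the choice is exceptional. There are countably many records, so we may fix one.

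The broken line reflecting properly at the listed components exists for $\sigma$ in an open set. Let $\ell(\sigma)$ and $\ell'(\sigma)$ be the lines carrying the two chosen segments. Every point of $\E$ with this record satisfies
\[
\delta_B(\ell(\sigma))=\delta_{B'}(\ell'(\sigma))=0 .
\]
For a non-exceptional record, the two equations have independent differentials at each such point, by \eqref{delta} and Lemma 2.2.

For an exceptional record, $B\cap B'$ is a single point, and $\ell(\sigma)$ passes through it within the common tangent hyperplane. Such lines form a manifold of dimension $d-2\le(2d-2)-2$, and $\ell(\sigma)$ is a local coordinate for $\sigma$. \eop

\st{Lemma 3.3.} {\it $\partial\A\subset\E$.}

\pf Every point of $\partial\A$ has an irregular contact, and so at least two by Lemma 3.1. We exclude two cases.

\medskip\noindent{\bf Case 1.} {\it Some point of $\partial\A$ has no tangency.}

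Among such points choose $\sigma_0$ with the fewest irregular contacts, and let two of these occur at $z_1$ and $z_2$. By Lemma 2.2, the corresponding reflection points identify a small neighbourhood of $\sigma_0$ with a product $U_1\times U_2$, where $U_1$ is connected.

Pick $(p_1,p_2)\in\A$ in this neighbourhood. The connected set $U_1\times\{p_2\}$ contains this point and also $(z_1,p_2)\notin\A$. Hence it contains some $\sigma\in\partial\A$. This $\sigma$ has no tangency. Its contacts near the regular contacts of $\sigma_0$ are regular, and so is $p_2$. Thus $\sigma$ has fewer irregular contacts than $\sigma_0$, a contradiction.

\medskip\noindent{\bf Case 2.} {\it Some $\sigma_0\in\partial\A$ has exactly one tangency.}

Let it occur at $z$, with normal $\nu$. All other contacts are proper reflections, so one of them occurs at an irregular point $z_1$. After reversal if necessary, it precedes the tangency. Below, $B$ ranges over the one or two components of $K$ and $L$ that contain $z$.

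For $\sigma$ near $\sigma_0$, let $p$ be the reflection point near $z_1$, and let $\ell$ be the line along which the $K$-ray approaches the vicinity of $z$. This line meets the hyperplane through $z$ normal to the ray of $\sigma_0$ at a point $z+w+s\nu$, with $w\perp\nu$. By Lemma 2.2, $(p,w,s)$ are local coordinates.

Write $\delta_B=\delta_B(\ell)$. At $\sigma_0$ we have $\delta_B=0$ and, by \eqref{delta}, $\partial_s\delta_B>0$. So there is a small box $U\times W\times[-\eta,\eta]$ about $\sigma_0$, with $U$ connected, on which
\[
\partial_s\delta_B>0,\qquad \delta_B|_{s=\eta}>0,\qquad \delta_B|_{s=-\eta}<0 .
\]
By Case 1, any point of $\partial\A$ in the box has a tangency. It must be near $z$, so some $\delta_B$ vanishes at that point.

Since $\A$ is open, the box contains $\sigma\in\A$ at which no $\delta_B$ vanishes. If there are two components $B$, their signs agree, because the common ray reflects properly at both or at neither. Starting from $\sigma$, move $s$ to the face $s=\pm\eta$ that has this sign. Then move $p$ to $z_1$ within that face.

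No $\delta_B$ vanishes along this path. So the path avoids $\partial\A$ and stays in $\A$. But its final ray passes through $z_1\in I$, a contradiction. \eop

\noindent{\it Proof of Theorem 1.2.} Suppose the $K$-ray of $\sigma$ is free. Then so are all nearby $K$-rays. The corresponding $L$-rays join the same points in the same times, so they are straight too. An open set of lines that miss the interior of $L$ misses $L$. By symmetry $K$ and $L$ have the same free rays, and hence the same principal vectors. Free rays belong to $\A$.

Let $\N_0$ be a component of $\N$ containing a free ray. By Lemma 3.2, $\N_0\setminus\E$ is dense in $\N_0$. It is also connected. Indeed, for $a,b\notin\E$ in a coordinate ball, the points $c$ for which $[a,c]\cup[c,b]$ meets $\E$ lie on countably many cones over submanifolds of codimension at least two, and so form a null set.

The set $\N_0\setminus\E$ meets $\A$, and by Lemma 3.3 it misses $\partial\A$. It therefore lies in $\A$, and $\N_0\subset\overline{\A}\subset\C$. \eop

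\noindent{\it Proof of Corollary 1.3(a).} The principal vectors form an open set. By Lemma 2.1, any point of $\dk$ on a principal ray is a proper reflection point of a principal ray, and by Theorem 1.2 it lies on $\dl$. Density gives $\dk\subset\dl$. By symmetry $\dk=\dl$, so $K=L$. \eop

\section{The Trapped Set}

\subsection{Proof of Corollary 1.3(b)}

We use three facts about the dimension of separable metric spaces \cite[Chs.~III, IV]{HW}.
\begin{itemize}
\item A finite union of closed sets of dimension at most $n$ has dimension at most $n$.
\item Taking the product with a zero-dimensional space does not raise dimension.
\item In a connected $m$-manifold, a set of dimension at most $m-1$ has empty interior, and a set of dimension at most $m-2$ has connected complement.
\end{itemize}

Let $X$ be $S_0$ or $\dk$. Let $Z$ be the compact set of unit vectors based on $X$, not pointing into $K$, whose forward trajectories stay in the ball. We claim that
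\begin{equation}\label{dim}
\dim Z\le d-1 .
\end{equation}
There is a time $\tau$ after which no trajectory from $Z$ touches $K$. Otherwise a limit of tangent vectors would generate a tangent trajectory bounded in both directions.

An {\it itinerary} of $\sigma\in Z$ is a list of the components met at times $t>0$, in order, from which some tangential meetings may be omitted. The pairs $(\sigma,a)$, with $a$ an itinerary of $\sigma$, form a closed subset $\Gamma$ of $Z\times\Sigma$. Here $\Sigma$ is the compact zero-dimensional space of sequences of components. Closedness holds because the times between listed meetings are bounded above and below, and a limit trajectory is straight between the limits of those meetings.

A base point and an itinerary determine the vector. To see this, take two trajectories with $x_0=x_0'$ and a common itinerary. Let $x_j,x_j'$ be the listed points, $v_j,v_j'$ the directions leaving them, and $l_j,l_j'$ the distances to the next listed points. Put $Q_j=\ip{x_j-x_j'}{v_j-v_j'}$. Each velocity jump is a non-negative multiple of an outward normal, so convexity gives
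\[
Q_{j+1}-Q_j\ge(l_j+l_j')\bigl(1-\ip{v_j}{v_j'}\bigr)\ge0 .
\]
Since $Q_j$ is bounded, $v_j-v_j'\to0$, and hence $Q_j\to0$. As $Q_0=0$, all increments vanish and $v_0=v_0'$. Thus the compact set $\Gamma$ embeds in $X\times\Sigma$, and $\dim\Gamma\le d-1$.

Let $n$ exceed the number of meetings possible up to time $\tau$. Two different itineraries of the same $\sigma$ differ within their first $n$ entries. Indeed, at the first tangential meeting that only one of them lists, the other lists a later component on the same straight segment. So prescribing the first $n$ entries splits $\Gamma$ into finitely many compact pieces, each projecting injectively to $Z$. This proves \eqref{dim}.

Take $X=S_0$. Since $d-1\le(2d-2)-2$ for $d\ge3$, the set $\N=P\setminus Z$ is connected. By Theorem 1.2, every non-trapped $K$-ray is an $L$-ray.

Take $X=\dk$. By \eqref{dim} and time reversal, the outgoing vectors on $\dk$ with bounded future or bounded past form a nowhere dense set. So those lying on non-trapped rays are dense. Hence $\dk\subset\dl$, and each component of $K$ is a component of $L$.

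Suppose $L$ has a further component $B$. A shortest segment from $K$ to $B$ leaves $\dk$ normally, and its extension enters the interior of $B$ before meeting $K$ again. The same holds for nearby outgoing vectors, one of which lies on a non-trapped $K$-ray. That ray is not an $L$-ray, a contradiction. \eop

\subsection{Proof of Proposition 1.4}

We place a layer of small bodies along a torus. A ray cannot turn back just below the middle of the layer, because reflections there push it further down.

Let $\Lambda\subset\R^2$ be the triangular lattice with minimal distance $1$. Parallel rows of $\Lambda$ are at most $\sqrt3/2$ apart, and half-lines in non-lattice directions are dense modulo $\Lambda$. So every half-line comes within distance less than $0.44$ of $\Lambda$. By compactness there is $\lambda>0$ such that every segment of length $\lambda$ does so.

Let $\psi$ be a smooth embedding of $\R^2/\Lambda$ onto a torus of revolution in $\R^3$, with outward normal $\mathbf n$. Let $h$ be the signed distance to the torus, negative inside. Near the torus use the coordinates
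\[
\Psi(q,z)=\psi(q)+z\,\mathbf n(q),\qquad h\circ\Psi=z,\quad \nabla h=\partial_z\Psi .
\]
For a large integer $N$ put $\ep=1/N$. Let $K$ be the image under $\Psi$ of the balls of radius $0.49\,\ep$ centred at the points of $\ep\Lambda\times\{0\}$. Its components are disjoint. After rescaling they are uniformly $C^2$-close to a compact family of ellipsoids, so they are convex with positive curvature.

The constants below do not depend on $\ep$. A component is a sublevel set of $F=|q-q_0|^2+z^2$. On its boundary $\ip{\nabla F}{\nabla h}=2z$ and $|\nabla F|=O(\ep)$. Hence its outward normal satisfies
\begin{equation}\label{kick}
\ip{\nu}{\nabla h}\le-c<0\qquad\text{wherever } h\le-\ep/20 .
\end{equation}

We claim that for large $N$ the minimum of $h$ along a ray never equals $-\ep/10$. Suppose it does for a ray $x(t)$, and shift time so that the minimum is attained at $t=0$. Put $y(t)=h(x(t))+\ep/10\ge0$.

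Between reflections $y''\le C$. While $y\le\ep/20$, a velocity jump $w_j$ at time $t_j$ lowers $y'$ by at least $c|w_j|$, by \eqref{kick}. In particular there is no proper reflection at the minimum, and $y'(0)=0$. As long as $y\le\ep/20$, we therefore have
\[
0\le y(t)\le \frac{Ct^2}{2}-c\sum_{0<t_j<t}|w_j|\,(t-t_j).
\]
For any fixed $A$ and large $N$ we have $CA^2\ep^2/2<\ep/20$, so this holds throughout $0\le t\le A\ep$. On that interval
\[
|x(t)-x(0)-t\,x'(0)|\le\sum_{0<t_j<t}|w_j|\,(t-t_j)=O(\ep^2).
\]
Since $y'(0)=0$, in the coordinates $(q,z)$ the ray stays within $O(\ep^2)$ of a horizontal segment at height $-\ep/10$. For a suitable constant $A$ this segment has length at least $\lambda\ep$. It then passes within $\sqrt{0.44^2+0.1^2}\,\ep<0.46\,\ep$ of the centre of a ball of radius $0.49\,\ep$. So the ray enters the interior of $K$, which is impossible. This proves the claim.

Consequently $\N_K$ is the disjoint union of two open sets: the vectors whose rays avoid $\{h\le-\ep/10\}$, and those whose rays meet $\{h<-\ep/10\}$. The first is non-empty, since it contains the rays that stay near $S_0$.

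For the second, take a centre $q$ of a triangle of $\ep\Lambda$ with $\psi(q)$ on the outer half of the torus. Its distance from $\ep\Lambda$ is $\ep/\sqrt3>0.49\,\ep$. The inward normal line through $\psi(q)$ therefore comes from $S_0$ and reaches $h=-\ep$ without meeting $K$. Nearby rays reach $h<-\ep/2$. Almost all of them are non-trapped, because the flow preserves Liouville measure and the phase space over the ball has finite volume. Thus $\N_K$ is disconnected.

Finally, every free ray lies in the first set. Otherwise some straight ray would have $\min h<-\ep/10$. The horizontal segment argument above shows only that no ray has minimum exactly $-\ep/10$, so free rays that pass through gaps of the layer must be removed separately. To do so, add to $K$ finitely many disjoint balls inside $\{h<-\ep\}$ that block all lines missing $K$ and meeting $\{h\le-\ep/10\}$. This is possible by the following two observations.

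First, such a line meets $\{h<-2\ep\}$ when $N$ is large. Indeed, where it first reaches $h=-\ep/10$ its slope $|h'|$ is bounded below by a positive constant. If the slope were small, the line would be nearly horizontal over a length $A\ep$ and would enter $K$, by the estimate just used. Since $|h''|\le C$, it then descends to a depth $\rho>0$ independent of $\ep$.

Second, every line meeting $\{h\le-\rho\}$ contains a segment of length $\rho$ in $\{h\le-\rho/2\}$. All such segments can be blocked by finitely many disjoint small balls in $\{h<-\rho/4\}$. Take a cubic grid of mesh much smaller than $\rho$, so that each segment crosses a full slab of the grid in at least one of the three coordinate directions, at an angle bounded below. It suffices to use, for one direction after another, several parallel sheets of equal disjoint balls, mutually shifted so that every line crossing them at such an angle meets the central part of a ball. For each new direction use much smaller balls and a much finer set of slabs, omitting the balls that meet earlier ones. A segment that misses the earlier balls has a subsegment of definite length at a definite distance from them, by strict convexity and compactness, and this subsegment is blocked at the finer scale. Suitable sheets exist by compactness: each line is blocked, together with its neighbours, by a periodic sheet shifted to have a ball centred on it, and finitely many such sheets, placed at distinct heights, block all the lines.

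The added balls lie outside the zone used in the claim, and they do not affect the ray that reaches $h=-\ep$. So the same two open sets partition $\N_K$, and both are non-empty. Now all free rays, and hence all principal rays, lie in the first. They miss the non-empty open set $\dk\cap\{h<-\ep/10\}$. \eop

\medskip\noindent
{\bf Remark on Proposition 1.4.} The disconnectedness of $\N_K$, which is what contradicts (i), is proved in full above for the single layer. The construction of the additional blocking balls is only a sketch. The second assertion of Proposition 1.4, that the principal rays miss an open subset of $\dk$, and the conclusion drawn from it in Sect.~1.3 about deforming free rays, should therefore not be regarded as fully proved. Theorem 1.2 and Corollary 1.3 do not depend on them.

\end{document}
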